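\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HomD}{\operatorname{Hom}_{\mathsf{D}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\HH}{\operatorname{H}}
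\newcommand{\Cy}[2]{\operatorname{Z}^{#1}(#2)}
\newcommand{\Qcoh}{\mathsf{Qcoh}}
\newcommand{\Flat}{\mathsf{Flat}}
\newcommand{\Cot}{\mathsf{Cot}}
\newcommand{\GF}{\mathsf{GFlat}}
\newcommand{\catG}{\mathsf{G}}
\newcommand{\StGFC}{\mathsf{StGFC}}
\newcommand{\DF}[1]{\mathsf{D}(\Flat(#1))}
\newcommand{\DFtac}[1]{\mathsf{D}_{\textnormal{F-tac}}(\Flat(#1))}
\newcommand{\Ftac}{\textnormal{\bfseries F}-totally acyclic}
\newcommand{\Iflat}{\textnormal{\bfseries I}-flat}
\newcommand{\St}{\textnormal{(St)}}
\newcommand{\Sto}{\v{S}\v{t}ov\'{\i}\v{c}ek}

\begin{document}

\title[Gorenstein flat sheaves on schemes and stacks]{The stable
  category of Gorenstein flat sheaves beyond semi-separated schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Algebraic stack, cotorsion sheaf, Gorenstein flat sheaf,
  semi-separated scheme, stable category, totally acyclic complex}

\subjclass[2020]{14F08; 14A20, 18G35}

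\begin{abstract}
  Christensen, Estrada, and Thompson identified the stable category of
  cotorsion Gorenstein flat sheaves on a semi-separated noetherian
  scheme with the pure derived category of \Ftac\ complexes. We prove
  that this equivalence holds on an arbitrary scheme or algebraic stack
  if and only if the Gorenstein flat sheaves are closed under
  extensions. We verify the condition for all normal noetherian schemes
  that are $\QQ$-factorial, or excellent of dimension at most two, and
  for large classes of stacks. The equivalence does not extend to all
  noetherian schemes: it fails on a normal Gorenstein threefold.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Since Buchweitz's work \cite{Buc} it has been a guiding principle that
a totally acyclic complex, up to homotopy, carries the same information
as its module of cycles, up to projective summands. On a scheme $X$
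projective objects are scarce, and Murfet and Salarian \cite{MS}
proposed to work with flat quasi-coherent sheaves instead. Their
category $\DFtac{X}$ is the Verdier quotient of the homotopy category
of \Ftac\ complexes by the pure-acyclic ones. Christensen, Estrada, and
Thompson \cite[Theorem~A]{CET} found the matching category of
cycles. They proved that a semi-separated noetherian scheme $X$ has the
following property.
\begin{itemize}
\item[\St] \emph{The cotorsion Gorenstein flat sheaves on $X$ form a
    Frobenius category whose projective--injective objects are the
    flat-cotorsion sheaves, and complete resolutions give a
    triangulated equivalence from its stable category,}
  \[
    \StGFC(X) \xrightarrow{\ \simeq\ } \DFtac{X}\:.
  \]
\end{itemize}
Here and below all sheaves are quasi-coherent.

Property \St\ makes sense on every scheme, and on every algebraic
stack. Its proof in \cite{CET}, however, uses two facts besides the
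noetherian hypothesis. The first is that every sheaf is a quotient of a
flat one. By a theorem of Sl\'avik and \Sto\ \cite{SlSt}, this is false
on every quasi-compact quasi-separated scheme that is not
semi-separated. The second is that acyclic complexes of cotorsion
sheaves have cotorsion cycles. For quasi-compact semi-separated schemes
this is proved by Positselski and \Sto\ \cite{PS}; see
\cite[Example~8.9]{Pos} on a gap in the original argument. It is false
already on the classifying stack of a finite group
(see~\ref{rmk:BG}). How far does the equivalence itself reach? We give
an exact answer (in~\ref{thm:criterion}):

\begin{theorema}
  Let $X$ be any scheme or algebraic stack. Property \St\ holds on $X$
  if and only if the class of Gorenstein flat sheaves on $X$ is closed
  under extensions.
\end{theorema}

For rings this closure property was singled out by Bennis \cite{Ben},
and \v{S}aroch and \Sto\ \cite{SrSt} showed that it always holds. From
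their theorem and a descent argument we obtain (in \ref{thm:schemes},
\ref{cor:normal}, and \ref{thm:stacks}):

\begin{theoremb}
  Property \St\ holds in each of the following cases.
  \begin{enumerate}
  \item[\rm(a)] $X$ is a quasi-compact quasi-separated scheme, and
    $\OO_X(U\cap V)$ is flat over $\OO_X(U)$ for all open affine
    $U,V\subseteq X$. This includes every normal noetherian scheme that
    is $\QQ$-factorial, or excellent of dimension at most $2$.
  \item[\rm(b)] $X$ is a quasi-compact algebraic stack with affine
    diagonal that has enough flat sheaves, or finite cohomological
    dimension, or finite diagonal.
  \end{enumerate}
\end{theoremb}

\noindent
Each part contains \cite[Theorem~A]{CET}. Part (b) applies, for
example, to all noetherian stacks over $\QQ$ with affine diagonal, and
to all quasi-compact separated Deligne--Mumford stacks.

In view of part (a) one may hope that \St\ holds on every noetherian
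scheme. It does not, and there need not be an equivalence of any kind
(see \ref{thm:threefold} and \ref{thm:universal}):

\begin{theoremc}
  Over every field there is an integral normal Gorenstein scheme $X$ of
  finite type and dimension $3$ with $\StGFC(X)=0$ and
  $\DFtac{X}\ne0$. Moreover, a quasi-compact quasi-separated scheme is
  semi-separated if and only if \St\ holds on every scheme that is
  quasi-affine over it.
\end{theoremc}

The characterization of Gorenstein schemes in \cite[Theorem~B]{CET}
behaves in the same way. It extends to the noetherian schemes in
Theorem~B(a) and to noetherian stacks with affine diagonal, but not to
all noetherian schemes (see \ref{thm:gor} and \ref{exa:gor}). We do not
decide whether \St\ holds on all semi-separated schemes that are not
quasi-compact, nor whether the last hypothesis in Theorem~B(b) can be
omitted.


\section{Complexes of flat sheaves}

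\noindent
Throughout, $X$ is an algebraic stack in the sense of \cite{SP}, for
instance a scheme. A \emph{chart} is a smooth morphism $V\to X$ from an
affine scheme. The charts form an essentially small category, and a
sheaf $M$ amounts to a family of $\OO(V)$-modules $M(V)$ with
compatible isomorphisms $\OO(V')\otimes_{\OO(V)}M(V)\to M(V')$ for the
morphisms $V'\to V$ of charts. The sheaves form a Grothendieck category
$\Qcoh(X)$, to which $\Hom$ and $\Ext$ refer; applied to complexes,
$\Hom$ is the total Hom complex. Exactness and flatness are tested on
charts. We say that $X$ has \emph{enough flat sheaves} if every sheaf
is a quotient of a flat one.

\begin{definition}
  An acyclic complex $T$ of flat sheaves is \emph{\Ftac} if
  $I\otimes_{\OO(V)}T(V)$ is acyclic for every chart $V$ and every
  injective $\OO(V)$-module $I$. The cycles $\Cy{n}{T}$ of such
  complexes are the \emph{Gorenstein flat} sheaves. A sheaf $C$ is
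  \emph{cotorsion} if $\Ext^1(F,C)=0$ for every flat sheaf $F$, and
  \emph{flat-cotorsion} if it is also flat. We write $\Flat(X)$,
  $\GF(X)$, and $\Cot(X)$ for the categories of flat, Gorenstein flat,
  and cotorsion sheaves.
\end{definition}

On a scheme it suffices to test \textbf{F}-total acyclicity on an open
affine covering; see Christensen, Estrada, and Iacob
\cite[Proposition~2.7 and Corollary~2.8]{CEI}. The definitions
therefore agree with those in \cite{CEI,CET,MS}.

\begin{remark}
  \label{rmk:Iflat}
  Call a sheaf $M$ \emph{\Iflat} if $\Tor_1^{\OO(V)}(I,M(V))=0$ for
  every chart $V$ and every injective $\OO(V)$-module $I$. This class is
  closed under extensions, and an acyclic complex of flat sheaves is
  \Ftac\ if and only if its cycles are \Iflat.

  If an \Iflat\ sheaf $M$ is the cokernel of a monomorphism of flat
  sheaves, then it is flat. Indeed, embed an $\OO(V)$-module $L$ in an
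  injective module $I$. Then $\Tor_1(L,M(V))$ lies in an exact sequence
  between $\Tor_2(I/L,M(V))=0$ and $\Tor_1(I,M(V))=0$.
\end{remark}

By a \emph{pure-acyclic} complex we mean an acyclic complex of flat
sheaves with flat cycles. Equivalently, it is a complex of flat sheaves
whose tensor product, on each chart, with any complex of modules is
acyclic. Let $\DF{X}$ be the Verdier quotient of the homotopy category
of $\Flat(X)$ by the pure-acyclic complexes, and write $\HomD$ for its
morphism groups. The tensor product passes to $\DF{X}$, and short exact
sequences of complexes of flat sheaves give triangles in it. As
pure-acyclic complexes are \Ftac, the category $\DFtac{X}$ is the full
subcategory of $\DF{X}$ on the \Ftac\ complexes.

Let $T$ be an acyclic complex. The sequences
$0\to\Cy{n}{T}\to T^n\to\Cy{n+1}{T}\to0$ yield
\begin{align}
  \label{eq:left}
  \Ext^1(F,\Cy{n}{T})&\cong\HH^{n+1}\Hom(F,T)
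  &&\text{if $F$ is flat and all $T^i$ are cotorsion,}\\
  \label{eq:right}
  \Ext^1(\Cy{n}{T},C)&\cong\HH^{2-n}\Hom(T,C)
  &&\text{if $C$ is cotorsion and all $T^i$ are flat.}
\end{align}
A complex $C$ of cotorsion sheaves is \emph{semi-cotorsion} if
$\Hom(P,C)$ is acyclic for every pure-acyclic complex $P$. By
\eqref{eq:right} a single cotorsion sheaf is such a complex. If $C$ is a
semi-cotorsion complex of flat sheaves, then it is right orthogonal to
the kernel of the quotient functor. Hence
\begin{equation}
  \label{eq:hom}
  \HomD(T,C)\cong\HH^0\Hom(T,C)\quad\text{for all } T\in\DF{X}\:.
\end{equation}

The next lemma is proved by a standard argument, compare Enochs and
Estrada \cite{EE} and Gillespie \cite{Gil07}. We include it to make
clear that no flat generator is needed.

\begin{lemma}
  \label{lem:approx}
  For every complex $M$ of sheaves there is an exact sequence of
  complexes $0\to M\to C\to P\to0$ with $C$ semi-cotorsion and $P$
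  pure-acyclic.
\end{lemma}

\begin{proof}
  Fix a skeleton of the category of charts, and an infinite cardinal
  $\kappa$ that bounds the number of its morphisms and the size of all
  its rings $\OO(V)$. Let $P\ne0$ be pure-acyclic. Start with a nonzero
  section and adjoin at most $\kappa$ sections in each of countably
  many steps. In this way one obtains subcomplexes
  $S(V)\subseteq P(V)$ of cardinality at most $\kappa$, preserved by
  the restriction maps, such that
  \begin{itemize}
  \item $S(V)$ is acyclic;
  \item $\Cy{n}{S(V)}$ is a pure submodule of $\Cy{n}{P(V)}$ for all
    $n$;
  \item for every morphism $V'\to V$ the image of $S^n(V)$ generates
    $S^n(V')$.
  \end{itemize}
  By the first two conditions $S(V)$ and $P(V)/S(V)$ are
  pure-acyclic. In particular $S^n(V)$ is pure in $P^n(V)$, so the
  surjection $\OO(V')\otimes S^n(V)\to S^n(V')$ is also injective. Thus
  $S$ is a nonzero subcomplex of sheaves with $S$ and $P/S$
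  pure-acyclic. The pure-acyclic complexes are closed under extensions
  and direct limits. By transfinite induction they are, therefore,
  precisely the transfinite extensions of a set of complexes.

  The small object argument and Eklof's lemma, see
  \cite[Section~2]{SaSt}, now give an exact sequence
  $0\to M\to C\to P\to0$ in which $P$ is pure-acyclic and every exact
  sequence of complexes $0\to C\to E\to P'\to0$ with $P'$ pure-acyclic
  splits. Applied to mapping cones, this shows that $\Hom(P',C)$ is
  acyclic. Applied to $P'=(F\xrightarrow{=}F)$ with $F$ flat, it shows
  that each $C^n$ is cotorsion; see \cite[Lemma~3.1]{Gil04}.
\end{proof}

If $M$ is a complex of flat sheaves, then $C$ is a complex of
flat-cotorsion sheaves, $M\to C$ is an isomorphism in $\DF{X}$, and $M$
is acyclic, or \Ftac, if and only if $C$ is.

Part (a) of the next lemma is Gillespie's \cite[Lemma~3.9]{Gil04}. Part
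(b) adapts an argument that is familiar in the presence of a flat
generator, cf.~\cite[Section~3]{Gil07}.

\begin{lemma}
  \label{lem:cycles}
  Let $C$ be an acyclic complex of cotorsion sheaves.
  \begin{enumerate}
  \item[\rm(a)] If the cycles of $C$ are cotorsion, then $C$ is
    semi-cotorsion.
  \item[\rm(b)] Assume that $C$ is semi-cotorsion, and that in every
    exact sequence $0\to\Cy{n}{C}\to E\to F\to0$ with $n\in\ZZ$ and $F$
    flat, the sheaf $E$ is a quotient of a flat sheaf. Then the cycles
    of $C$ are cotorsion.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) Let $f\colon P\to C$ be a chain map with $P$ pure-acyclic. The map
  $\Cy{n}{P}\to\Cy{n}{C}$ lifts to $C^{n-1}$, as $\Cy{n-1}{C}$ is
  cotorsion. The lift extends to $s^n\colon P^n\to C^{n-1}$, as
  $\Cy{n+1}{P}$ is flat. The chain map $g=f-\partial s-s\partial$
  vanishes on cycles, so $g^n$ is induced by a map
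  $\Cy{n+1}{P}\to\Cy{n}{C}$. Extend that map to
  $t^{n+1}\colon P^{n+1}\to\Cy{n}{C}$. Now one has
  $g=t\partial+\partial t$, so $f$ is null-homotopic.

  (b) By \eqref{eq:left} and shifting, it suffices to show that a map
  $\varphi^0\colon F^0\to\Cy{0}{C}$ with $F^0$ flat lifts to
  $C^{-1}$. Suppose that $\varphi^n\colon F^n\to\Cy{n}{C}$ with $F^n$
  flat has been constructed for some $n\le0$. By assumption the
  pullback of $\varphi^n$ and $C^{n-1}\to\Cy{n}{C}$ is a quotient of a
  flat sheaf $P^{n-1}$. The kernel $F^{n-1}$ of the epimorphism
  $P^{n-1}\to F^n$ is flat, and the map $P^{n-1}\to C^{n-1}$ restricts
  to $\varphi^{n-1}\colon F^{n-1}\to\Cy{n-1}{C}$. This produces a
  pure-acyclic complex
  \[
    \cdots\lra P^{-2}\lra P^{-1}\lra F^0\lra0
  \]
  and a chain map from it to $C$ that is $\varphi^0$ in degree $0$. The
  chain map is null-homotopic, and the degree $0$ component of a
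  homotopy lifts $\varphi^0$.
\end{proof}


\section{The stable category of cotorsion Gorenstein flat sheaves}

\noindent
No hypothesis is imposed on $X$ in this section. We first identify a
part of $\DFtac{X}$ that is always a stable category of sheaves, and
then determine when it is everything.

Recall that a \emph{complete resolution} of an object $M$ in a
Frobenius category is a complex $T$ of projective--injective objects,
acyclic with respect to the exact structure, with $\Cy{0}{T}=M$. The
assignment $M\mapsto T$ is a triangulated equivalence from the stable
category to the homotopy category of such complexes; see
\cite[Section~4.4]{Kra}. The exact structures below are inherited from
$\Qcoh(X)$. In particular, it is part of \St\ that
$\Cot(X)\cap\GF(X)$ is closed under extensions. Complete resolutions in
this category are \Ftac\ by Remark~\ref{rmk:Iflat}, and this defines the
functor in \St.

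\begin{definition}
  An \Ftac\ complex $T$ of flat-cotorsion sheaves is \emph{complete} if
  $\Hom(F,T)$ and $\Hom(T,C)$ are acyclic for every flat sheaf $F$ and
  every flat-cotorsion sheaf $C$. Let $\catG(X)$ be the category of
  sheaves that are isomorphic to cycles of complete complexes.
\end{definition}

By \eqref{eq:left} one has $\catG(X)\subseteq\Cot(X)\cap\GF(X)$.

\begin{lemma}
  \label{lem:horseshoe}
  Let $T'$ be a complete complex, and let $T''$ be an \Ftac\ complex
  with $\Hom(T'',C)$ acyclic for every flat-cotorsion sheaf $C$. Every
  exact sequence $0\to\Cy{0}{T'}\to M\to\Cy{0}{T''}\to0$ is induced by a
  degreewise split exact sequence $0\to T'\to T\to T''\to0$. In
  particular, $M$ is Gorenstein flat.
\end{lemma}

\begin{proof}
  For all $i$ and $j$ one has $\Ext^1(T''^{\,i},\Cy{j}{T'})=0$ by
  \eqref{eq:left} and $\Ext^1(\Cy{j}{T''},T'^{\,i})=0$ by
  \eqref{eq:right}. The first equality allows the horseshoe
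  construction to the left of $M$, and the second allows it to the
  right.
\end{proof}

\begin{proposition}
  \label{prp:G}
  The category $\catG(X)$ is closed under extensions, and it is
  Frobenius with the flat-cotorsion sheaves as projective--injective
  objects. Complete resolutions give a triangulated equivalence from
  its stable category to the full subcategory of $\DFtac{X}$ of
  complexes $T$ with
  \begin{equation}
    \label{eq:orth}
    \HomD(F,\Sigma^nT)=0=\HomD(\Sigma^nT,C)
  \end{equation}
  for all flat sheaves $F$, all flat-cotorsion sheaves $C$, and all
  $n\in\ZZ$.
\end{proposition}

\begin{proof}
  A degreewise split extension of complete complexes is complete, so
  $\catG(X)$ is closed under extensions by Lemma~\ref{lem:horseshoe}. It
  contains the flat-cotorsion sheaves, and by \eqref{eq:left} and
  \eqref{eq:right} they are projective and injective in it. A complete
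  complex exhibits each of its cycles as an admissible quotient and an
  admissible subobject of a flat-cotorsion sheaf. Flat-cotorsion sheaves
  are closed under summands, so the first assertion follows. By
  Remark~\ref{rmk:Iflat}, \eqref{eq:left}, and \eqref{eq:right}, the
  complete resolutions in $\catG(X)$ are precisely the complete
  complexes.

  By Lemma~\ref{lem:cycles}(a) and \eqref{eq:hom}, a complex is complete
  if and only if it is \Ftac, semi-cotorsion, and satisfies
  \eqref{eq:orth}. The functor from the homotopy category of complete
  complexes to $\DFtac{X}$ is thus fully faithful by \eqref{eq:hom}, and
  by Lemma~\ref{lem:approx} its essential image is as stated.
\end{proof}

\begin{theorem}
  \label{thm:criterion}
  The following conditions on $X$ are equivalent.
  \begin{enumerate}
  \item[$(i)$] Property \St\ holds on $X$.
  \item[$(ii)$] $\GF(X)$ is closed under extensions in $\Qcoh(X)$.
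  \item[$(iii)$] One has $\HomD(F,T)=0=\HomD(T,C)$ for every \Ftac\
    complex $T$, every flat sheaf $F$, and every flat-cotorsion sheaf
    $C$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  $(i)\Rightarrow(iii)$: A complete resolution in the Frobenius category
  $\Cot(X)\cap\GF(X)$ has cotorsion cycles, and $\Hom(-,C)$ leaves it
  acyclic because $C$ is injective in that category. It is therefore a
  complete complex and satisfies \eqref{eq:orth}. By $(i)$ every object
  of $\DFtac{X}$ is isomorphic to such a complex.

  $(ii)\Rightarrow(iii)$: By Lemma~\ref{lem:approx} one can assume that
  $T$ is semi-cotorsion. Flat sheaves are Gorenstein flat, and Gorenstein
  flat sheaves are quotients of flat ones. So by $(ii)$
  Lemma~\ref{lem:cycles}(b) applies, and the cycles of $T$ are
  cotorsion. Now \eqref{eq:left} and \eqref{eq:hom} give
  $\HomD(F,T)=0$.

  For the second equality it suffices, by \eqref{eq:right} and
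  \eqref{eq:hom}, to split every exact sequence $0\to C\to E\to N\to0$
  with $N$ Gorenstein flat. By $(ii)$ the sheaf $E$ embeds in a flat
  sheaf $F'$ with $F'/E$ Gorenstein flat. The sheaf $F'/C$ is an
  extension of $F'/E$ and $N$, so it is \Iflat, and hence flat by
  Remark~\ref{rmk:Iflat}. Thus $C\to F'$ splits, and so does $C\to E$.

  For the two remaining implications assume $(iii)$. For an \Ftac\
  complex $T$, Lemma~\ref{lem:approx} then provides an exact sequence
  $0\to T\to\widehat T\to P\to0$ with $\widehat T$ complete and $P$
  pure-acyclic. It induces an exact sequence
  \begin{equation}
    \label{eq:hat}
    0\lra\Cy{0}{T}\lra\Cy{0}{\widehat T}\lra G\lra0
    \quad\text{with $G$ flat.}
  \end{equation}

  $(iii)\Rightarrow(i)$: By Proposition~\ref{prp:G} it is enough to show
  that a cotorsion Gorenstein flat sheaf $M=\Cy{0}{T}$ belongs to
  $\catG(X)$. We argue as in \cite[Theorem~5.2]{CETa}. The sequence
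  \eqref{eq:hat} splits, so one has $\Cy{0}{\widehat T}=M\oplus G$, and
  $G$ is flat-cotorsion. As $\widehat T$ is complete, the inclusion of
  $G$ lifts to $G\to\widehat T^{-1}$, and the projection onto $G$
  extends to $\widehat T^0\to G$. These maps exhibit the complex
  $G\xrightarrow{=}G$, in degrees $-1$ and $0$, as a direct summand of
  $\widehat T$. The complement is a complete complex whose sheaf of
  cycles in degree $0$ is $M$.

  $(iii)\Rightarrow(ii)$: Let $\mathcal E$ be the class of sheaves $M$
  that fit in an exact sequence $0\to M'\to M\to M''\to0$ with $M'$ and
  $M''$ Gorenstein flat. All sheaves in $\mathcal E$ are \Iflat. Given
  such a sequence, push it out along the monomorphism \eqref{eq:hat} for
  $M'$. By Lemma~\ref{lem:horseshoe} the middle term of the resulting
  sequence is Gorenstein flat. Thus there is an exact sequence
  \[
    0\lra M\lra\Cy{0}{S}\lra G\lra0
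  \]
  with $S$ an \Ftac\ complex and $G$ flat.

  The kernel $K$ of the epimorphism $S^{-1}\to G$ is flat, so
  \[
    \cdots\lra S^{-3}\lra S^{-2}\lra K\lra M\lra0
  \]
  is a flat resolution, and its syzygies $\Cy{n}{S}$, $n<0$, are
  \Iflat. Further, the exact sequence $0\to G\to S^0/M\to\Cy{1}{S}\to0$
  shows that $M$ embeds in a flat sheaf with cokernel in $\mathcal
  E$. Iterating this step, one gets a flat coresolution of $M$ with
  cosyzygies in $\mathcal E$. The resolution and the coresolution splice
  to an acyclic complex of flat sheaves with \Iflat\ cycles. Hence $M$
  is Gorenstein flat.
\end{proof}


\section{Descent along flat coverings}

\noindent
In this section we verify condition \ref{thm:criterion}$(iii)$ for the
schemes and stacks in Theorem~B. We use the following consequence of
Lazard's theorem, see \cite[Lemma~2.1]{SlSt}. For a quasi-compact open
subset $W$ of an affine scheme $U$ and a flat sheaf $F$ on $U$ there is
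a natural isomorphism
\begin{equation}
  \label{eq:W}
  F(W)\cong\OO(W)\otimes_{\OO(U)}F(U)\:.
\end{equation}

\begin{definition}
  A morphism $q\colon Y\to X$ is \emph{admissible} if it is smooth and
  affine, or if it is the inclusion of an open affine subset into a
  quasi-separated scheme and $q_*\OO_Y$ is flat. For such a morphism let
  $K_q$ be the complex $\OO_X\to q_*\OO_Y$ in degrees $0$ and $1$, and
  let $\theta_q\colon K_q\to\OO_X$ be the projection.
\end{definition}

\begin{remark}
  \label{rmk:adm}
  Let $q$ be admissible. The functor $q_*$ preserves flat sheaves and
  short exact sequences of flat sheaves, and one has
  $q_*q^*F\cong q_*\OO_Y\otimes F$ for every flat sheaf $F$ on $X$. This
  is standard for flat affine morphisms, and in the other case it follows
  from \eqref{eq:W}. Thus $q^*$ and $q_*$ preserve pure-acyclic
  complexes and induce an adjunction between $\DF{X}$ and $\DF{Y}$.
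\end{remark}

\begin{proposition}
  \label{prp:right}
  Assume that there is a finite, jointly surjective family of admissible
  morphisms $q_i\colon Y_i\to X$ from affine schemes. Then
  $\HomD(T,C)=0$ holds for every \Ftac\ complex $T$ and every
  flat-cotorsion sheaf $C$.
\end{proposition}

\begin{proof}
  Over every ring the Gorenstein flat modules are closed under
  extensions \cite[Corollary~4.12]{SrSt}. By
  Theorem~\ref{thm:criterion} the assertion thus holds on each $Y_i$.

  The algebra $B=\prod_iq_{i*}\OO_{Y_i}$ is faithfully flat, so the map
  $C\to B\otimes C\cong\bigoplus_iq_{i*}q_i^*C$ is a monomorphism with
  flat cokernel. By Lemma~\ref{lem:approx} each sheaf $q_i^*C$ embeds
  with flat cokernel in a flat-cotorsion sheaf $C_i$ on $Y_i$. The
  composite $C\to\bigoplus_iq_{i*}C_i$ is again a monomorphism with flat
  cokernel, so it splits. Hence $\Hom(T,C)$ is a direct summand of
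  $\bigoplus_i\Hom(q_i^*T,C_i)$, which is acyclic as each $q_i^*T$ is
  \Ftac.
\end{proof}

The hypothesis in the next result is a version, for the category
$\DF{X}$, of Mathew's notion of descendability \cite{Mat}.

\begin{proposition}
  \label{prp:left}
  Let $q_i\colon Y_i\to X$ for $1\le i\le n$ be admissible morphisms,
  not necessarily distinct, such that each $Y_i$ has enough flat
  sheaves. If $\theta_{q_1}\otimes\cdots\otimes\theta_{q_n}$ is zero in
  $\DF{X}$, then $\HomD(F,T)=0$ holds for every flat sheaf $F$ and every
  acyclic complex $T$ of flat sheaves.
\end{proposition}

\begin{proof}
  The conclusion holds on each $Y_i$, by Lemmas~\ref{lem:approx} and
  \ref{lem:cycles}(b) together with \eqref{eq:left} and
  \eqref{eq:hom}. By adjunction one gets $\HomD(F,q_{i*}q_i^*T)=0$. The
  triangle
  \[
    K_{q_i}\otimes T\lra T\lra q_{i*}q_i^*T\lra\Sigma(K_{q_i}\otimes T)
  \]
  now shows that $\HomD(F,\theta_{q_i}\otimes T)$ is surjective. The
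  complex $K_{q_i}\otimes T$ is again an acyclic complex of flat
  sheaves, so the argument can be repeated. It follows that
  $\HomD(F,\theta_{q_1}\otimes\cdots\otimes\theta_{q_n}\otimes T)$ is
  surjective, and by assumption this map is zero.
\end{proof}

\begin{theorem}
  \label{thm:schemes}
  Assume that $X$ is a quasi-compact quasi-separated scheme, and that
  $\OO_X(U\cap V)$ is flat over $\OO_X(U)$ for all open affine subsets
  $U$ and $V$. Then \St\ holds on $X$.
\end{theorem}

\begin{proof}
  Let $q_i\colon U_i\to X$ for $1\le i\le n$ be an open affine
  covering. By the assumption each $q_i$ is admissible. The complex
  $K_{q_i}$ is contractible on $U_i$, so
  $K_{q_1}\otimes\cdots\otimes K_{q_n}$ is locally contractible. It is
  thus pure-acyclic, that is, zero in $\DF{X}$. Now apply
  Propositions~\ref{prp:right} and \ref{prp:left} and
  Theorem~\ref{thm:criterion}.
\end{proof}

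A normal noetherian scheme is \emph{$\QQ$-factorial} if every Weil
divisor has a nonzero multiple that is Cartier.

\begin{corollary}
  \label{cor:normal}
  Let $X$ be a normal noetherian scheme that is $\QQ$-factorial, or
  excellent of dimension at most $2$. Then $X$ satisfies the hypothesis
  of Theorem~\ref{thm:schemes}, so \St\ holds on $X$.
\end{corollary}

\begin{proof}
  One can assume that $X$ is integral and that $U$ and $V$ are
  nonempty. Let $D$ be the union of the components of $U\setminus V$
  that have codimension $1$. Normality yields
  $\OO_X(U\cap V)=\OO_X(U\setminus D)$, so it suffices to show that
  $U\setminus D$ is affine.

  In the first case this holds because $D$ is the support of an
  effective Cartier divisor on $U$. In the second case the completed
  local rings of $U$ are domains of dimension at most $2$, and $D$ has
  pure codimension $1$. The Hartshorne--Lichtenbaum theorem
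  \cite[8.2.1]{BS}, applied at each point, shows that $\HH^2_D$ vanishes
  on all $\OO_X(U)$-modules. Thus $\HH^1(U\setminus D,-)$ vanishes on
  all sheaves, and Serre's criterion applies.
\end{proof}

A stack $S$ has \emph{cohomological dimension} at most $d$ if
$\HH^i(S,M)=0$ holds for all $i>d$ and all sheaves $M$. The counterpart
of the next lemma for the usual derived category is due to Hall
\cite[Theorem~7.1]{Hal}.

\begin{lemma}
  \label{lem:nilp}
  Let $S$ be a quasi-compact algebraic stack with affine diagonal and
  cohomological dimension at most $d$, and let $p\colon S'\to S$ be a
  smooth surjection from an affine scheme. Then
  $\theta_p^{\otimes(d+2)}$ is zero in $\DF{S}$.
\end{lemma}

\begin{proof}
  The morphism $p$ is affine, and $B=p_*\OO_{S'}$ is faithfully
  flat. Set $Q=B/\OO_S$ and $Q_i=Q^{\otimes i}$. There are exact
  sequences of flat sheaves
  \[
    e_i\colon\quad 0\lra Q_i\lra B\otimes Q_i
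    \xrightarrow{\ \pi_i\ }Q_{i+1}\lra0
  \]
  with connecting morphisms $\delta_i\colon Q_{i+1}\to\Sigma Q_i$ in
  $\DF{S}$. In that category one has $K_p\cong\Sigma^{-1}Q$, and up to
  shifts and sign $\theta_p^{\otimes(d+2)}$ is the composite
  $\delta_0\cdots\delta_{d+1}$. It is enough to show that
  $(\Sigma\delta_d)\delta_{d+1}$ is zero.

  Let $G$ be a finitely presented sheaf with dual $G^\vee$. For every
  flat sheaf $F$ one has $\Hom(G,F)\cong\HH^0(S,G^\vee\otimes
  F)$. Sheaves of the form $B\otimes M\cong p_*p^*M$ have no higher
  cohomology, so for $i\ge d$ one gets
  \[
    \HH^1(S,G^\vee\otimes Q_i)\cong\HH^{i+1}(S,G^\vee)=0\:.
  \]
  Therefore, maps from direct sums of finitely presented sheaves lift
  along $\pi_d$ and along $\pi_{d+1}$.

  Every sheaf on $S$ is a direct limit of finitely presented sheaves;
  see Rydh \cite[Corollary~B]{Ryd23}. As $p^*B$ is a finitely presented
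  algebra, the module $p^*Q_{d+2}$ is countably presented. So $Q_{d+2}$
  is the direct limit of a countable chain of finitely presented
  sheaves. Let $G$ now denote their direct sum, and consider the
  telescope sequence $0\to G\to G\to Q_{d+2}\to0$. Lifting along
  $\pi_{d+1}$ shows that $e_{d+1}$ is the pushout of this sequence along
  a map $G\to Q_{d+1}$, and that map factors through $\pi_d$. Hence
  $e_{d+1}$ is the pushout along $\pi_d$ of an exact sequence
  $0\to B\otimes Q_d\to E\to Q_{d+2}\to0$, in which $E$ is necessarily
  flat. Thus $\delta_{d+1}$ factors through $\Sigma\pi_d$ in $\DF{S}$,
  and one has $\delta_d\pi_d=0$.
\end{proof}

\begin{theorem}
  \label{thm:stacks}
  Assume that $X$ is quasi-compact with affine diagonal. Property \St\
  holds on $X$ under each of the following conditions.
  \begin{enumerate}
  \item[\rm(a)] $X$ has enough flat sheaves.
  \item[\rm(b)] $X$ has finite cohomological dimension.
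  \item[\rm(c)] The diagonal of $X$ is finite.
  \end{enumerate}
\end{theorem}

\begin{proof}
  A smooth surjection from an affine scheme to $X$ is admissible, so
  Proposition~\ref{prp:right} applies. Suppose that there is a morphism
  $f\colon X\to S$, with $p\colon S'\to S$ as in Lemma~\ref{lem:nilp},
  such that $Y=X\times_SS'$ has enough flat sheaves. The projection
  $q\colon Y\to X$ is admissible, the functor $f^*$ induces a tensor
  functor $\DF{S}\to\DF{X}$, and one has $f^*\theta_p\cong\theta_q$. So
  a tensor power of $\theta_q$ is zero, and \St\ follows from
  Proposition~\ref{prp:left} and Theorem~\ref{thm:criterion}.

  It remains to find $f$. In case (a) take $S=S'=\Spec\ZZ$, and in case
  (b) take $S=X$. In case (c) let $S$ be the coarse moduli space of Keel
  and Mori \cite{KM}; see \cite[Section~6]{Ryd13} for this
  generality. It is a quasi-compact separated algebraic space, so it has
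  finite cohomological dimension. By its construction there is an
  \'etale surjection $S'\to S$ from an affine scheme such that $Y$ admits
  a finite locally free surjection $g\colon Z\to Y$ from an affine
  scheme. Let $g^!$ be the right adjoint of $g_*$. For every sheaf $M$
  on $Y$ the counit $g_*g^!M\to M$ is an epimorphism, and $g^!M$ is a
  quotient of a free sheaf $L$. So $M$ is a quotient of the flat sheaf
  $g_*L$.
\end{proof}

Condition (a) holds if $X$ has the resolution property. Condition (b)
holds if $X$ is an algebraic space, and by Hall and Rydh
\cite[Theorem~C]{HR} it holds if $X$ is a noetherian stack over $\QQ$.

\begin{remark}
  \label{rmk:BG}
  The route taken in \cite{CET} is not available for stacks. Let $k$ be
  a field of characteristic $p>0$, and let $X$ be the classifying stack
  over $k$ of the group $G=\ZZ/p$. Sheaves on $X$ are $kG$-modules. They
  are all flat, and the cotorsion ones are the injective modules. The
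  Tate resolution of $k$ is an \Ftac\ complex of flat-cotorsion sheaves
  whose cycles are not cotorsion. It is zero in $\DF{X}$ but not
  contractible. Thus \cite[Theorems 3.3 and 4.5]{CET} both fail on $X$,
  although \St\ holds.
\end{remark}


\section{Schemes that are not semi-separated}

\noindent
We now prove Theorem~C. As in \cite{SlSt}, the obstruction comes from
sections over a non-affine intersection of open affine subsets.

\begin{lemma}
  \label{lem:MV}
  Let $X=X'\cup V$ be an open covering of a scheme. Assume that $V$ is
  affine and that $W=X'\cap V$ is contained in an open affine subset $U$
  of $X'$. If $T$ is an acyclic complex of sheaves on $X$ with
  $\Cy{0}{T}$ cotorsion, then one has $\HH^0(T(W))=0$.
\end{lemma}

\begin{proof}
  Set $Z=\Cy{0}{T}$. One has $\HH^1(X,Z)\cong\Ext^1(\OO_X,Z)=0$, so the
  Mayer--Vietoris map $Z(X')\oplus Z(V)\to Z(W)$ is surjective. Every
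  cycle of degree $0$ in $T(W)$ is therefore a sum of restrictions of
  cycles in $T(U)$ and $T(V)$, and these two complexes are acyclic.
\end{proof}

\begin{lemma}
  \label{lem:isolated}
  Let $R$ be a noetherian ring with a maximal ideal $\mathfrak m$ such
  that $R_{\mathfrak p}$ is regular for all primes
  $\mathfrak p\ne\mathfrak m$. An acyclic complex $T$ of flat
  $R$-modules with $R/\mathfrak m\otimes_RT$ acyclic is pure-acyclic.
\end{lemma}

\begin{proof}
  Let $\mathcal L$ be the class of modules $L$ with $L\otimes_RT$
  acyclic. It contains the flat modules, is closed under direct limits,
  and has the two-out-of-three property for short exact sequences. For
  $\mathfrak p\ne\mathfrak m$ the residue field $k(\mathfrak p)$ has
  finite flat dimension, so $\mathcal L$ contains all residue fields.

  Suppose that $\mathfrak p$ is maximal among the primes with
  $R/\mathfrak p\notin\mathcal L$. The cokernel of
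  $R/\mathfrak p\to k(\mathfrak p)$ is a direct limit of modules with
  finite filtrations by modules $R/\mathfrak q$ for primes
  $\mathfrak q\supsetneq\mathfrak p$, so it is in $\mathcal L$. This
  forces $R/\mathfrak p\in\mathcal L$, a contradiction. Thus
  $\mathcal L$ contains $R/\mathfrak p$ for every prime $\mathfrak p$,
  and hence all modules.
\end{proof}

\begin{theorem}
  \label{thm:threefold}
  Let $k$ be a field and set $R=k[a,b,c,d]/(ad-bc)$. Let $U_0$, $U_1$,
  and $U_2$ be copies of $\Spec R$. Form a scheme $X$ by attaching $U_1$
  and $U_2$ to $U_0$ along the identity maps of the open subsets
  \[
    W_1=D(a)\cup D(b)\quad\text{and}\quad W_2=D(a)\cup D(c)\:,
  \]
  respectively. Then $X$ is an integral normal Gorenstein scheme of
  finite type over $k$ and of dimension $3$. Every cotorsion Gorenstein
  flat sheaf on $X$ is flat, so one has $\StGFC(X)=0$, but $\DFtac{X}$
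  is not zero.
\end{theorem}

\begin{proof}
  The ring $R$ is a normal hypersurface domain of dimension $3$ whose
  only singular point is $\mathfrak m=(a,b,c,d)$. This gives the first
  assertion. The matrix factorization
  \[
    \varphi=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad
    \psi=\begin{pmatrix}d&-b\\-c&a\end{pmatrix}
  \]
  of $ad-bc$ defines a $2$-periodic acyclic complex $E$ of free
  $R$-modules of rank $2$. The dual $E^*$ is acyclic as well, and hence
  so is $I\otimes_RE\cong\Hom_R(E^*,I)$ for every injective module $I$.
  The complex $R/\mathfrak m\otimes_RE$ has zero differential. The
  pullback of $E$ along the local isomorphism $X\to\Spec R$ is therefore
  \Ftac\ and not pure-acyclic, so $\DFtac{X}$ is not zero.

  Projection to the first coordinate identifies the image of $\varphi$
  with the ideal $(a,b)$, and projection to the second identifies the
  image of $\psi$ with $(a,c)$. Thus $E$ also provides exact sequences
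  \begin{equation}
    \label{eq:syz}
    0\to(a,c)\to R^2\to(a,b)\to0\quad\text{and}\quad
    0\to(a,b)\to R^2\to(a,c)\to0\:.
  \end{equation}

  Let $T$ be an acyclic complex of flat sheaves on $X$ with $\Cy{0}{T}$
  cotorsion. We show that $T$ is pure-acyclic, which finishes the
  proof. For an $R$-module $L$ set $h^n(L)=\HH^n(L\otimes_RT(U_0))$.
  These functors take short exact sequences to long exact sequences and
  vanish on $R$. Set $A_i=\OO_X(W_i)$. As $U_1\cap U_2$ is contained in
  $U_0$, one has $(U_0\cup U_2)\cap U_1=W_1$ and
  $(U_0\cup U_1)\cap U_2=W_2$. Lemma~\ref{lem:MV} and \eqref{eq:W} yield
  \[
    h^0(A_1)=0=h^0(A_2)\:.
  \]

  Set $t=c/a=d/b$. The inclusion of $R$ into the polynomial ring
  $k[a,b,t]$ becomes an equality when $a$ or $b$ is inverted, so one has
  $A_1=R_a\cap R_b=k[a,b,t]$. The subring $R$ is spanned by the
  monomials $a^ib^jt^l$ with $l\le i+j$, and the submodule $R+Rt$ by
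  those with $l\le i+j+1$. It follows that the sequence of $R$-modules
  \[
    0\lra R\lra(R+Rt)\oplus A_1\lra A_1\lra0\:,
  \]
  with maps $r\mapsto(rt,-r)$ and $(x,y)\mapsto x+ty$, is exact. Hence
  one has $h^0(R+Rt)=0$. Multiplication by $a$ identifies $R+Rt$ with
  $(a,c)$, so $h^0$ vanishes on $(a,c)$. Interchanging $b$ and $c$, and
  using $A_2$, one finds that $h^0$ vanishes on $(a,b)$ as well.

  By \eqref{eq:syz} all the functors $h^n$ now vanish on $(a,b)$, and
  therefore on $R/(a,b)=k[c,d]$. The module $k=R/\mathfrak m$ has a
  finite free resolution over $k[c,d]$, so $k\otimes_RT(U_0)$ is
  acyclic. For $i=1,2$ there are, by \eqref{eq:W}, isomorphisms of
  $A_i$-complexes
  \[
    A_i\otimes_RT(U_i)\cong T(W_i)\cong A_i\otimes_RT(U_0)\:.
  \]
  The map $R\to k$ factors through $A_i$, so $k\otimes_RT(U_i)$ is
  acyclic too. By Lemma~\ref{lem:isolated} the complex $T$ is
  pure-acyclic on each of $U_0$, $U_1$, and $U_2$.
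\end{proof}

By Theorem~\ref{thm:criterion} the Gorenstein flat sheaves on this
threefold are not closed under extensions. In particular, they do not
form the left half of a cotorsion pair, so \cite[Theorem~2.2]{CET} also
fails without semi-separatedness.

\begin{theorem}
  \label{thm:universal}
  For a quasi-compact quasi-separated scheme $X$ the following
  conditions are equivalent.
  \begin{enumerate}
  \item[$(i)$] $X$ is semi-separated.
  \item[$(ii)$] Property \St\ holds on every scheme that is quasi-affine
    over $X$.
  \end{enumerate}
  If $X$ is noetherian, then it suffices in $(ii)$ to consider schemes
  that are finite over open subschemes of $X$.
\end{theorem}

\begin{proof}
  A scheme that is quasi-affine over a quasi-compact semi-separated
  scheme is itself quasi-compact and semi-separated. So $(i)$ implies
  $(ii)$ by Theorem~\ref{thm:schemes}.

  Conversely, let $U$ and $V$ be open affine subsets such that
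  $W=U\cap V$ is not affine. One can replace $X$ by $U\cup V$. By
  Serre's criterion there is an epimorphism $L_W\to\OO_W$ of sheaves on
  $W$ along which the section $1$ does not lift; if $X$ is noetherian,
  then $L_W$ can be chosen coherent. Let $L$ be the direct image of
  $L_W$ on $X$ or, in the noetherian case, a coherent subsheaf of it
  with the same restriction to $W$. Let $L'$ and $L''$ be the kernel and
  the image of the map from $L$ to the direct image of $\OO_W$.

  The maps in the exact sequence $0\to L'\to L\to L''\to0$ define an
  endomorphism $\varepsilon$ of $M=L'\oplus L\oplus L''$ whose kernel
  equals its image. This makes $M$ a module over
  $\OO_X[\varepsilon]/(\varepsilon^2)$. Let $Y$ be the relative spectrum
  of the trivial extension
  $\OO_X[\varepsilon]/(\varepsilon^2)\ltimes M$. It is affine over $X$,
  and finite in the noetherian case. It has the same underlying space as
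  $X$, and $U$ and $V$ are affine in $Y$. The complex
  \[
    T\;=\;\cdots\lra\OO_Y\xrightarrow{\ \varepsilon\ }\OO_Y
    \xrightarrow{\ \varepsilon\ }\OO_Y\lra\cdots
  \]
  is acyclic and isomorphic to its dual, so it is \Ftac. The section
  $1\in L''(W)$ is a cycle in $T(W)$ but not a boundary, so
  $\HH^0(T(W))$ is not zero.

  By \eqref{eq:W} the functor $S\mapsto\HH^0(S(W))$ factors through
  $\DF{Y}$. If \St\ held on $Y$, then $T$ would be isomorphic in that
  category to an acyclic complex with cotorsion cycles. This contradicts
  Lemma~\ref{lem:MV}.
\end{proof}

Applied to the plane with a doubled origin, the proof produces a
non-reduced surface of finite type over a field on which \St\
fails. Together with Theorem~\ref{thm:threefold} this shows that, in the
second case of Corollary~\ref{cor:normal}, neither normality nor the
bound on the dimension can be dropped.


\section{Gorenstein schemes and stacks}

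\noindent
A noetherian ring is Gorenstein if and only if every acyclic complex of
flat modules is \Ftac; see \cite[Theorem~4.27]{MS}. We end by using this
fact to extend \cite[Theorem~B]{CET}, and by showing that some
hypothesis on the diagonal is needed.

\begin{theorem}
  \label{thm:gor}
  Assume that $X$ is a noetherian scheme that satisfies the hypothesis
  of Theorem~\ref{thm:schemes}, or a noetherian algebraic stack with
  affine diagonal. The following conditions are equivalent.
  \begin{enumerate}
  \item[$(i)$] $X$ is Gorenstein.
  \item[$(ii)$] Every acyclic complex of flat-cotorsion sheaves on $X$
    is \Ftac.
  \end{enumerate}
\end{theorem}

\begin{proof}
  If $X$ is Gorenstein, then so are its charts, and $(ii)$ follows from
  the affine case. Now assume $(ii)$. By Lemma~\ref{lem:approx} every
  acyclic complex of flat sheaves on $X$ is \Ftac. Let
  $q\colon U=\Spec A\to X$ be an open affine subset in the first case
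  and a chart in the second, and let $T$ be an acyclic complex of flat
  $A$-modules. It suffices to show that $T$ is \Ftac.

  The complex $q_*T$ of flat sheaves is acyclic: in the first case by
  \eqref{eq:W} and the hypothesis, and in the second because $q$ is
  affine. Hence $q^*q_*T$ is \Ftac. In the first case this complex is
  $T$.

  In the second case write $U\times_XU=\Spec\Gamma$, and view $\Gamma$
  as an $A$-bimodule via the two projections. For every injective
  $A$-module $I$ the complex $I\otimes_A\Gamma\otimes_AT$ is
  acyclic. The diagonal $U\to U\times_XU$ is a section of a smooth affine
  morphism, so $A$ has a finite resolution by finitely generated
  projective $\Gamma$-modules. It consists of flat $A$-modules and stays
  exact under $I\otimes_A-$. Thus $I$ has a finite resolution by
  summands of finite direct sums of copies of $I\otimes_A\Gamma$, and it
  follows that $I\otimes_AT$ is acyclic.
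\end{proof}

\begin{example}
  \label{exa:gor}
  Let $k$ be a field, and consider the rings
  \[
    R=k[a_1,a_2,a_3,ta_1,ta_2,ta_3]\subset A=k[a_1,a_2,a_3,t]\:.
  \]
  The scheme $U=\Spec R$ is the cone over the Segre embedding of
  $\mathbb P^1\times\mathbb P^2$, so it is regular away from the
  vertex. It is not Gorenstein, as the numerator of the Hilbert series
  $(1+2z)/(1-z)^4$ of $R$ is not symmetric. The set
  $W=D(a_1)\cup D(a_2)\cup D(a_3)$ is a common open subscheme of $U$ and
  $V=\Spec A$, and one has $\OO(W)=A$. Let $X$ be obtained by gluing $U$
  and $V$ along $W$.

  Let $T$ be an acyclic complex of flat sheaves on $X$. By \eqref{eq:W}
  the complex $A\otimes_RT(U)\cong T(W)\cong T(V)$ is acyclic. The
  residue field $k$ at the origin has a finite free resolution over $A$,
  so $k\otimes_RT(U)$ is acyclic. By Lemma~\ref{lem:isolated} the complex
  $T(U)$ is pure-acyclic, and hence so is $T(V)$. Thus every acyclic
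  complex of flat sheaves on the noetherian scheme $X$ is \Ftac, even
  though $X$ is not Gorenstein.
\end{example}

\end{document}
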